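\documentclass[prd,twocolumn,nofootinbib,10pt,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\nc}{N_c}
\newcommand{\as}{\alpha_s}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\xt}{\bm{x}}
\newcommand{\yt}{\bm{y}}
\newcommand{\rt}{\bm{r}}
\newcommand{\bt}{\bm{b}}
\newcommand{\pt}{\bm{p}}
\newcommand{\qt}{\bm{q}}
\newcommand{\kt}{\bm{k}}
\newcommand{\Dt}{\bm{\Delta}}
\newcommand{\jpsi}{\mathrm{J}/\psi}
\newcommand{\oS}{{}^1S_0^{[8]}}
\newcommand{\sS}{{}^3S_1^{[1]}}
\newcommand{\oT}{{}^3S_1^{[8]}}
\newcommand{\oP}{{}^3P_J^{[8]}}

\begin{document}

\title{Forward $\jpsi$ production with three colors: exact color-octet
cross sections and bounds at any saturation scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the leading order cross section for forward $\jpsi$ production in
the Color Glass Condensate (CGC) and Non-Relativistic QCD (NRQCD) framework
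with the full $\nc$ dependence of all channels, including the dominant color
octets, which have so far been treated at large $\nc$. In the Gaussian
approximation, the $\oS$, $\oP$ and $\sS$ cross sections contain the factor
$(\nc^2-4)/(\nc^2-1)=5/8$ to all orders in multiple scattering. For a dilute
target the correction is therefore $-37.5\%$, three times an earlier estimate
for the singlet channel. For any saturation scale, we prove that the
$p_\perp$-integrated $\oS$ and $\sS$ yields lie between $5/8$ of the
large-$\nc$ formulas evaluated with two explicitly rescaled dipoles. This also
bounds the correction to the nuclear modification factor. Finally, without
the Gaussian approximation, we prove a sharp upper bound on the $\oS$ yield
in terms of the dipole cross section alone. It holds for every ensemble of
SU(3) Wilson lines, and the standard large-$\nc$ formula exceeds it by $60\%$
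at leading twist.
\end{abstract}

\maketitle

\section{Introduction}

Forward $\jpsi$ spectra measured at the LHC~\cite{data} are sensitive to the
gluon field of the target at momentum scales close to the saturation scale
$Q_s$. A standard description combines quark pair production in the Color
Glass Condensate (CGC)~\cite{BGV} with hadronization in Non-Relativistic QCD
(NRQCD)~\cite{BBL}. The cross sections were derived by Kang, Ma and
Venugopalan~\cite{KMV}, who reduced the color-octet channels to a product of
two dipoles by taking $\nc\to\infty$. This formula underlies the subsequent
phenomenology~\cite{MV14,GLM,HeLiu}.

Gimeno-Estivill, Lappi and M\"antysaari~\cite{GLM} fixed the dipole from
Deep Inelastic Scattering (DIS) data and evaluated the quadrupole in the
Gaussian approximation. They found that the $\oS$ channel gives about $70\%$
of the yield and the singlet about $15\%$. They estimated a finite-$\nc$
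correction of $12\%$ for the singlet and assigned none to the octets.
Recently, He and Liu~\cite{HeLiu} evaluated the complete singlet correlator
numerically and found the large-$\nc$ $\sS$ yield to be too large by
$35$--$55\%$ in proton-lead collisions. They kept the two-dipole formula for
the octets. The $\nc$ dependence of most of the cross section thus remains to
be determined.

Several ingredients are known. The Gaussian average of four Wilson lines is
the exponential of a $2\times2$ matrix~\cite{KW,BGV,DMXY}. Coupled equations
for the singlet and octet density matrices of a pair in a nucleus were
studied in Refs.~\cite{KTH,KSS}, and the large-$\nc$ singlet solution in
Ref.~\cite{DKLMT}. Finite-$\nc$ results exist for quarkonium in
DIS~\cite{CKSV} and for color-summed heavy quark pairs~\cite{FGV,MRT,Wang}.
The limit $p_\perp,Q_s\ll m$, with $m$ the quark mass, was studied for
quarkonium at large $\nc$ in Ref.~\cite{QSXY}.

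Here we remove the large-$\nc$ approximation from all $\jpsi$ channels. The
main results are the factorization identity~\eqref{eq:idO}, the two-sided
bounds~\eqref{eq:main}, and the bound~\eqref{eq:universal}, which needs no
model for the target. To our knowledge all three are new. The work is
entirely analytic.

Section~\ref{sec:formalism} sets up the cross sections.
Section~\ref{sec:results} derives the corrections to the spectra, the bounds,
and their consequences for the nuclear modification factor. A summary is
given in Sec.~\ref{sec:summary}.

\section{CGC+NRQCD formalism at finite $\nc$}
\label{sec:formalism}

The $\jpsi$ cross section is
$\sum_\kappa\dd\hat\sigma^\kappa\langle\mathcal O_\kappa\rangle$, where the
$\langle\mathcal O_\kappa\rangle$ are long-distance matrix elements (LDMEs)
and $\kappa=\sS,\oS,\oP,\oT$. As in Ref.~\cite{GLM}, we work at leading order
in $\as$ with a collinear projectile gluon. Bold symbols are transverse
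vectors, $\int_{\rt}=\int\dd^2\rt$, and
\begin{equation}
n=\nc^2-1,\qquad \zeta=\frac{\nc^2-4}{\nc^2-1}.
\end{equation}

\subsection{Short-distance cross sections}

Let the pair have momentum $\pt$, and let the quark carry a longitudinal
fraction $z$ and transverse momentum $z\pt+\qt$. With $\xt=\bt+\rt/2$ and
$\yt=\bt-\rt/2$, the amplitude for a gluon of color $a$ is~\cite{BGV,DMXY}
\begin{multline}
\mathcal M^a\propto\int_{\bt,\rt}e^{-i\pt\cdot\bt}\,
e^{-i[\qt+(z-1/2)\pt]\cdot\rt}\\
\times\big[\psi(z,\rt)-\delta^{(2)}(\rt)\tilde\psi(z,\qt)\big]\,
V_{\xt}t^aV^\dagger_{\yt}.
\label{eq:amp}
\end{multline}
Here $V$ is a fundamental Wilson line and
$\tilde\psi=\int_{\rt}e^{-i\qt\cdot\rt}\psi$. The $\delta$ function describes
splitting behind the target. For helicity signs $h,s,\bar s$ of the gluon,
quark and antiquark, and up to phase conventions,
\begin{multline}
\psi\propto i(2z-1+hs)\,\delta_{s,-\bar s}\,
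\bm\epsilon_h\cdot\hat{\rt}\,K_1(mr)\\
+\sqrt2\,\delta_{sh}\delta_{\bar sh}K_0(mr).
\end{multline}

Projecting on the spin and orbital state $\kappa$ turns the coefficient of
$e^{-i\pt\cdot\bt}V_{\xt}t^aV_{\yt}^\dagger$ into a function $F_\kappa(\rt)$,
which for $P$ waves also depends on $\pt$. This coefficient is invariant
under $(z,\qt,s,\bar s,\rt)\to(1-z,-\qt,\bar s,s,-\rt)$. A state with spin
$S$ and orbital angular momentum $L$ has the sign $(-1)^{L+S+1}$ under the
exchange of momenta and spins. Therefore
\begin{equation}
F_\kappa(-\rt)=(-1)^{L+S+1}F_\kappa(\rt).
\label{eq:parity}
\end{equation}
The $C$-even states ${}^1S_0$ and ${}^3P_J$ have odd weights. For $S$ waves
one sets $z=1/2$ and $\qt=0$, which gives
\begin{align}
F_{{}^1S_0}&\propto\bm\epsilon_h\cdot\hat{\rt}\,K_1(mr),\nonumber\\
F_{{}^3S_1}&\propto K_0(mr)-2\pi m^{-2}\delta^{(2)}(\rt).
\label{eq:weights}
\end{align}
The $\delta$ function does not contribute to the singlet, since $\Tr\,t^a=0$.

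Primes denote the conjugate amplitude, and $\Dt=\bt-\bt'$. Projecting on the
color state $c=1,8$ gives
\begin{equation}
\frac{\dd\hat\sigma^\kappa}{\dd^2\pt\,\dd y}
=\as x_pf_g\int_{\bt,\Dt,\rt,\rt'}\frac{e^{-i\pt\cdot\Dt}}{(2\pi)^2}\,
W_\kappa\,S_c ,
\label{eq:master}
\end{equation}
where $f_g$ is the projectile gluon density and
$W_\kappa\propto\sum_{\rm spins}F_\kappa(\rt)F_\kappa^*(\rt')$ is the usual
hard factor~\cite{KMV,HeLiu}. Define
\begin{align}
\mathcal U^{ba}_{\xt\yt}&=2\Tr[t^bV_{\xt}t^aV^\dagger_{\yt}],\qquad
\hat D_{\xt\yt}=\tfrac1{\nc}\Tr[V_{\xt}V^\dagger_{\yt}],\nonumber\\
\hat Q&=\tfrac1{\nc}\Tr[V_{\xt}V^\dagger_{\xt'}V_{\yt'}V^\dagger_{\yt}],
\nonumber\\
\hat Q'&=\tfrac1{\nc}\Tr[V_{\xt}V^\dagger_{\yt}V_{\yt'}V^\dagger_{\xt'}].
\end{align}
The correlators are
\begin{equation}
S_1=\langle\hat Q-\hat D_{\xt\yt}\hat D_{\yt'\xt'}\rangle,\quad
S_8=\frac1n\langle\Tr\,\mathcal U_{\xt\yt}\mathcal U^\dagger_{\xt'\yt'}\rangle,
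\end{equation}
and two Fierz identities give
\begin{multline}
\Tr\,\mathcal U_{\xt\yt}\mathcal U^\dagger_{\xt'\yt'}
=\nc^2\hat D_{\xt\xt'}\hat D_{\yt'\yt}\\
-\hat Q-\hat Q'+\hat D_{\xt\yt}\hat D_{\yt'\xt'}.
\label{eq:fierz}
\end{multline}
The octet thus contains quadrupoles too. The two-dipole formula of
Refs.~\cite{KMV,MV14,GLM,HeLiu} is the replacement
$S_8\to D(\xt-\xt')D(\yt-\yt')$, with $D=\langle\hat D\rangle$.

By the \emph{integrated yield} we mean the $\pt$ integral of
Eq.~\eqref{eq:master} at fixed projectile and target momentum fractions
$x_p$ and $x_A$. For $S$ waves this integral sets $\Dt=0$. For the $\oS$
channel,
\begin{align}
\frac{\dd\hat\sigma}{\dd y}&=\frac{\pi\as m}{16}\,x_pf_g\,I_8,
\label{eq:norm}\\
I_8&=\int_{\bt,\rt,\rt'}\frac{\hat{\rt}\cdot\hat{\rt}'}{(2\pi)^2}
K_1(mr)K_1(mr')\,S_8\big|_{\Dt=0}.\nonumber
\end{align}
The prefactor is the product of the splitting factor $\as m^2/(8\pi^2)$ at
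$z=1/2$, the Jacobian $1/(2m)$ from $\dd z\,\dd^2\qt$ to $\dd^3q$, and the
NRQCD matching factor $(2\pi)^3/8$.

\subsection{Gaussian approximation}

In the Gaussian approximation, the Wilson lines are products over independent
thin layers with the same transverse correlation~\cite{DMXY}. Write
$D=e^{-\phi}$ at each impact parameter, and set
\begin{align}
A&=\phi(\xt-\yt)+\phi(\xt'-\yt'),\nonumber\\
B&=\phi(\xt-\xt')+\phi(\yt-\yt'),\nonumber\\
C&=\phi(\xt-\yt')+\phi(\yt-\xt'),\qquad\delta=C-B.
\end{align}
On overall color singlets, the average of the four lines is $e^{-H}$ with
$H=-\sum_{i<j}T_i\cdot T_j\,\phi_{ij}/C_F$.

Let $|1\rangle$ and $|8\rangle$ be the normalized states in which the pair
$(\xt,\yt)$ is a singlet or an octet. The state in which $(\xt,\xt')$ is a
singlet is $|e\rangle=(|1\rangle+\sqrt n\,|8\rangle)/\nc$. The Fierz identity
and color conservation give
\begin{multline}
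H=\frac{\nc^2}{n}\big[(A-C)|1\rangle\langle1|+(B-C)|e\rangle\langle e|\big]\\
+C-\frac{A+B-2C}{n}.
\end{multline}
In the basis $(|1\rangle,|8\rangle)$ this is
\begin{align}
H&=\begin{pmatrix}A&-\delta/\sqrt n\\-\delta/\sqrt n&\omega-\zeta\delta/2
\end{pmatrix},\label{eq:H}\\
\omega&=\frac{\nc^2(B+C)-2A}{2n}.\nonumber
\end{align}
Since $\langle\hat D_{\xt\yt}\hat D_{\yt'\xt'}\rangle=(e^{-H})_{11}$ and
$\langle\hat Q\rangle=\nc\langle1|e^{-H}|e\rangle$, we have
$S_1=\sqrt n\,(e^{-H})_{18}$ and $S_8=(e^{-H})_{88}$. Explicitly,
\begin{align}
S_8&=e^{-T}\Big[\cosh R+(A-T)\frac{\sinh R}{R}\Big],\nonumber\\
S_1&=\delta\,e^{-T}\,\frac{\sinh R}{R},
\label{eq:closed}
\end{align}
with $T=\frac12\Tr H$ and $R^2=(A-T)^2+\delta^2/n$.
Equations~\eqref{eq:master} and~\eqref{eq:closed} give the spectra of all
four channels at any $\nc$. At large $\nc$, $S_8\to e^{-B}$, which is the
two-dipole formula.

\section{Results}
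\label{sec:results}

\subsection{Finite-$\nc$ corrections to the spectra}

The reflection $\rt'\to-\rt'$ exchanges $B$ and $C$. We denote it by a bar
and define
\begin{equation}
O_\pm=\tfrac12(S_8\pm\bar S_8),\qquad P_\pm=\tfrac12(S_1\pm\bar S_1).
\end{equation}
By Eq.~\eqref{eq:parity}, the $\oS$ and $\oP$ channels depend only on $O_-$,
the $\sS$ channel on $P_+$, and the $\oT$ channel on $O_+$. An argument $t$
will mean that $\phi$ is replaced by $t\phi$. For all coordinates and all
$\nc$,
\begin{align}
O_-&=\zeta\,\frac\delta2\int_0^1\dd t\,S_8(t)\,\bar S_8(1-t),
\label{eq:idO}\\
P_+&=\delta\int_0^1\dd t\,e^{-A(1-t)}\,O_-(t).
\label{eq:idP}
\end{align}

To derive Eq.~\eqref{eq:idO}, reverse the sign of the basis vector
$|1\rangle$ in $\bar H$. This leaves $\bar S_8$ unchanged and turns $\bar H$
into $H'=H+\zeta\delta\,|8\rangle\langle8|$. Then take the $88$ element of
\begin{equation}
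e^{-H}-e^{-H'}=\int_0^1\dd t\,e^{-tH}(H'-H)\,e^{-(1-t)H'}.
\end{equation}
For Eq.~\eqref{eq:idP}, integrate $\dot S_1=-AS_1+\delta S_8$ with
$S_1(0)=0$, and add the reflected equation.

The factor $\zeta$ is familiar from the color factor $d^{abc}d^{abc}$ of the
lowest order diagrams. Equations~\eqref{eq:idO} and~\eqref{eq:idP} show that
it multiplies every order of multiple scattering in three of the four
channels.

\emph{Dilute target.} To lowest order in $\phi$,
\begin{equation}
O_-=\zeta\delta/2,\qquad P_+=\zeta\delta^2/4,\qquad O_+=1-\omega.
\end{equation}
The constant and the $A$ term in $O_+$ drop out of the cross section, because
$\int_{\rt}F_{{}^3S_1}=0$. Let $\dd\hat\sigma_\infty$ be the cross section
with large-$\nc$ correlators and the same dipole and prefactor. At every
$\pt$, for $\nc=3$,
\begin{equation}
\frac{\dd\hat\sigma}{\dd\hat\sigma_\infty}\to
\begin{cases}5/8,&\oS,\ \oP,\ \sS,\\[2pt]9/8,&\oT.\end{cases}
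\label{eq:dilute}
\end{equation}

As a check, take the leading twist dipole cross section
$\sigma_{\rm dip}=2\int_{\bt}\phi=\frac{\pi^2}{3}\as r^2x_Af_g^A$~\cite{BBFS}.
Then $I_8=5\pi^2\as x_Af_g^A/(24m^6)$, and Eq.~\eqref{eq:norm} becomes
\begin{equation}
\frac{\dd\hat\sigma}{\dd y}=\frac{5\pi^3\as^2}{12(2m)^5}\,x_pf_g\;x_Af_g^A .
\label{eq:collinear}
\end{equation}
This is the known collinear result for $gg\to\oS$~\cite{CLBR}. The two-dipole
formula gives $8/5$ times as much.

The $12\%$ found in Ref.~\cite{GLM} can now be understood. There $\langle\hat
Q\rangle$ is taken at finite $\nc$, but the double trace is factorized. This
adds $(e^{-H})_{11}-e^{-A}\simeq\delta^2/(2n)$ to $P_+$. The dilute ratio then
becomes $\zeta+2/n=7/8$, a correction of $12.5\%$ and one third of the
complete one. The $35$--$55\%$ excess found numerically for lead in
Ref.~\cite{HeLiu} is somewhat below the dilute value of $60\%$.

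\emph{Rescaled large-$\nc$ formulas.} Let $\dd\hat\sigma_\lambda$ be the
large-$\nc$ cross section computed with the dipole $D^\lambda$, divided by
$\lambda$ for the $C$-even octets and by $\lambda^2$ for the singlet. The
corresponding correlators are
\begin{align}
O_\lambda&=\frac\delta2\int_0^1\dd t\,e^{-\lambda(B+t\delta)}
=\frac{e^{-\lambda B}-e^{-\lambda C}}{2\lambda},\nonumber\\
P_\lambda&=\delta\int_0^1\dd t\,e^{-\lambda A(1-t)}\,O_\lambda(t).
\label{eq:lambda}
\end{align}
Thus $\dd\hat\sigma_1=\dd\hat\sigma_\infty$, and the dilute limit is
independent of $\lambda$. For a dipole of the McLerran-Venugopalan (MV) form,
$\lambda$ simply multiplies $Q_s^2$.

\emph{Leading power.} For $p_\perp,Q_s\ll m$, the sizes $r,r'\sim1/m$ are
small compared with $\Delta$. Then
$\delta\simeq r^ir'^j\partial_i\partial_j\phi(\Dt)$, while in the exponents
$A\to0$ and $B,C\to2\phi(\Dt)$. Hence
$S_8(t),\bar S_8(t)\to e^{-9t\phi(\Dt)/4}$, and
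Eqs.~\eqref{eq:idO}--\eqref{eq:idP} give
\begin{equation}
\dd\hat\sigma=\tfrac58\,\dd\hat\sigma_{9/8}\qquad(\oS,\ \oP,\ \sS),
\label{eq:LP}
\end{equation}
to all orders in $Q_s/p_\perp$. The octet correlator in this limit agrees
with the term proportional to the adjoint dipole in the color-summed
Eq.~(2.23) of Ref.~\cite{Wang} at $z=1/2$. For $\phi=Q_s^2r^2/4$~\cite{GBW},
the octet ratio is
$\dd\hat\sigma/\dd\hat\sigma_\infty=\frac59\exp[p_\perp^2/(18Q_s^2)]$. In this
model the reduction is strongest at low $p_\perp$.

\subsection{Bounds at any saturation scale}
\label{sec:bounds}

For charm in a heavy nucleus, $Q_s/m$ is not small, and neither limit above
is controlled. We now set $\nc=3$ and bound the integrated yields without any
expansion. We assume that $\phi$ is a nondecreasing function of $r$ of the
form
\begin{equation}
\phi(\rt)=\int_{\kt}w(\kt)\,(1-\cos\kt\cdot\rt),\qquad w\ge0,
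\label{eq:levy}
\end{equation}
possibly plus a nonnegative multiple of $r^2$. This form expresses the
positivity of the covariance of the Gaussian field.

Under these assumptions, the integrated $\oS$ and $\sS$ yields satisfy
\begin{equation}
\boxed{\ \tfrac58\,\hat\sigma_{\lambda_1}\le\hat\sigma\le
\tfrac58\,\hat\sigma_{\lambda_2}\ }
\label{eq:main}
\end{equation}
with
\begin{equation}
(\lambda_1,\lambda_2)=
\begin{cases}(9/8,\ 7/16)&\text{in general},\\
(1,\ 45/64)&\text{if $\phi$ is convex in $r$}.\end{cases}
\label{eq:lams}
\end{equation}
The two sides coincide in the dilute limit.

\emph{Reduction to a pointwise inequality.} At $\Dt=0$,
\begin{gather}
A=\phi(r)+\phi(r'),\nonumber\\
B=2\phi\Big(\frac{\rt-\rt'}2\Big),\qquad C=2\phi\Big(\frac{\rt+\rt'}2\Big).
\end{gather}
The integrands are $\hat{\rt}\cdot\hat{\rt}'K_1K_1O_-$ and $K_0K_0P_+$. Both
are even in $\rt'$, so we may restrict to $\rt\cdot\rt'\ge0$. There the
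weights are nonnegative, and $\delta\ge0$.

With $u,v=\kt\cdot(\rt\mp\rt')/2$, Eq.~\eqref{eq:levy} gives
\begin{align}
B+C-A&=2\int_{\kt}w\,(1-\cos u)(1-\cos v)\ge0,\nonumber\\
A-\delta&=2\int_{\kt}w\,(1-\cos u)(1+\cos v)\ge0.
\end{align}
A term $r^2$ obeys the same inequalities. Monotonicity gives $A\ge C/2$,
since $|\rt+\rt'|/2\le\max(r,r')$. Convexity gives $A\ge C$. So $0\le B\le C$,
and
\begin{align}
\max(\delta,C/2)\le A\le B+C&\quad\text{in general},\label{eq:cone1}\\
C\le A\le B+C&\quad\text{if $\phi$ is convex}.\label{eq:cone2}
\end{align}
It suffices to prove, on these cones, that
\begin{equation}
\tfrac58\,O_{\lambda_1}\le O_-\le\tfrac58\,O_{\lambda_2}.
\label{eq:pointwise}
\end{equation}
Indeed, the cones are invariant under $\phi\to t\phi$, and
$\lambda_2\le1\le\lambda_1$. Equations~\eqref{eq:idP} and~\eqref{eq:lambda}
then give $\frac58P_{\lambda_1}\le P_+\le\frac58P_{\lambda_2}$. The case
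$\delta=0$ is trivial, so let $\delta>0$.

Equation~\eqref{eq:H} implies
\begin{align}
\dot O_\pm&=-\omega O_\pm+\tfrac{5}{16}\delta\,O_\mp+\tfrac18\delta\,P_\mp,
\nonumber\\
\dot P_\pm&=-AP_\pm+\delta\,O_\mp,
\label{eq:ode}
\end{align}
with $\omega=[9(B+C)-2A]/16$. At $t=0$, $O_+=1$ and the other three functions
vanish. All off-diagonal coefficients are nonnegative. The solutions are
therefore nonnegative, and at fixed $\delta$ they decrease when either
damping rate, $\omega$ or $A$, is raised. Raising both rates by $s$
multiplies the solutions by $e^{-st}$.

\emph{Lower bound, convex case.} Put $\tau=\delta t/2$ and
$a=(2A-B-C)/\delta$. The condition $A\ge C$ means $a\ge1$. The functions
$(o_\pm,p_\pm)=e^{(B+C)t/2}(O_\pm,P_\pm)$ obey
\begin{equation}
8o_\pm'=a\,o_\pm+5o_\mp+2p_\mp,\qquad p_\pm'=-a\,p_\pm+2o_\mp,
\end{equation}
where a prime now means $\dd/\dd\tau$. Differentiating again,
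\begin{multline}
64(o_-''-o_-)=(a^2-7)\,o_-+10a\,o_+\\+10\,p_--14a\,p_+.
\end{multline}
We have $o_+\ge o_-$, because $\bar S_8$ is a diagonal element of a positive
matrix. We also have $p_-\ge p_+$, because $\bar S_1\le0$ by
Eq.~\eqref{eq:closed}. Hence
\begin{equation}
64(o_-''-o_-)\ge(a^2+10a-7)\,o_--(14a-10)\,p_+.
\end{equation}
Let $g=o_-'-o_-$, so that $g(0)=5/8$. As long as $g$ has remained positive,
$e^{-\tau}o_-$ is increasing, and
\begin{equation}
p_+(\tau)=2\int_0^\tau\dd\tau'\,e^{-a(\tau-\tau')}o_-(\tau')
\le\frac{2o_-(\tau)}{1+a}.
\end{equation}
On this interval, therefore,
\begin{equation}
g'+g=o_-''-o_-\ge\frac{(a-1)^2(a+13)}{64(1+a)}\,o_-\ge0.
\end{equation}
It follows that $g\ge\frac58e^{-\tau}$, so $g$ never reaches zero.
Integration gives $o_-\ge\frac58\sinh\tau$. At $t=1$ this is
$O_-\ge\frac58O_1$.

\emph{Lower bound, general case.} Let $s=(B+C-A)/2\ge0$ and
$B_0=B-s=(A-\delta)/2\ge0$. The point $(A,B_0,B_0+\delta)$ lies in the
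cone~\eqref{eq:cone2}. Moving from it to $(A,B,C)$ raises $\omega$ by $9s/8$
and leaves $A$ and $\delta$ unchanged. Raising $A$ by the same amount at
fixed $\omega$ could only lower $O_-$. The previous bound thus gives
\begin{equation}
O_-\ge e^{-9s/8}\,\frac{5\delta}{16}\int_0^1\dd t\,e^{-(B_0+t\delta)}
\ge\tfrac58O_{9/8}.
\end{equation}

\emph{Upper bound, convex case.} Consider first $(A,B,C)=(\delta,0,\delta)$.
Here $H$ has eigenvalues $0$ and $9\delta/8$, and $\bar H$ has eigenvalues
$\delta/2$ and $5\delta/4$. One finds
\begin{equation}
2O_-=\tfrac89+\tfrac19e^{-9\delta/8}-\tfrac23e^{-\delta/2}
-\tfrac13e^{-5\delta/4}.
\label{eq:ray}
\end{equation}
Both $45/64$ and $9/8$ lie in $[1/2,5/4]$, and
\begin{equation}
\tfrac89\cdot\tfrac{45}{64}+\tfrac19\cdot\tfrac98
=\tfrac23\cdot\tfrac12+\tfrac13\cdot\tfrac54 .
\end{equation}
Bounding $x\mapsto e^{-x\delta}$ by its chord on this interval gives
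\begin{equation}
\tfrac89e^{-45\delta/64}+\tfrac19e^{-9\delta/8}\le
\tfrac23e^{-\delta/2}+\tfrac13e^{-5\delta/4}.
\end{equation}
So $O_-\le\frac49(1-e^{-45\delta/64})$ at this point.

At a general point of the cone~\eqref{eq:cone2}, $B\le A-\delta\le2B$. The
rate $A$ exceeds its value at $(\delta,0,\delta)$ by at least $B$. The rate
$\omega$ exceeds its value there by $[9B-(A-\delta)]/8\ge7B/8$. Since
$7/8>45/64$,
\begin{equation}
O_-\le\tfrac49e^{-45B/64}\big(1-e^{-45\delta/64}\big)=\tfrac58O_{45/64}.
\end{equation}

\emph{Upper bound, general case.} The cone~\eqref{eq:cone1} is generated by
four rays. On them, the smallest eigenvalues $\mu$ of $H$ and $\bar\mu$ of
$\bar H$ are
\begin{equation}
\begin{array}{c|cccc}
(A,B,C)&(1,0,1)&(1,1,2)&(1,2,2)&(2,1,1)\\\hline
\mu&0&3/4&1&7/8\\
\bar\mu&1/2&7/8&1&7/8
\end{array}
\end{equation}
In each case $\mu\ge7B/16$ and $\bar\mu\ge7C/16$. These inequalities extend
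to the whole cone, because $H$ is linear in $(A,B,C)$ and the smallest
eigenvalue is superadditive. Inserting $0<S_8(t)\le e^{-\mu t}$ and
$0<\bar S_8(t)\le e^{-\bar\mu t}$ in Eq.~\eqref{eq:idO} gives
$O_-\le\frac58O_{7/16}$. This completes the proof of Eq.~\eqref{eq:main}.

On the cone~\eqref{eq:cone2}, the constants in Eq.~\eqref{eq:pointwise} are
optimal. For $\delta\to0$ at $A=C$, one has $O_-\simeq\frac5{16}\delta
e^{-B}$, which requires $\lambda_1\ge1$. Letting $\delta\to\infty$ in
Eq.~\eqref{eq:ray} requires $\lambda_2\le45/64$.

\emph{Dipoles covered.} The convex case includes $\phi\propto r^{2\gamma}$
for $1/2\le\gamma\le1$. It also includes the proton and nuclear MV$^e$
initial conditions~\cite{LM13} used in Ref.~\cite{GLM}. These have
$\phi\propto r^2\ln[E+1/(\Lambda r)]$ with $E\ge e$. With
$\xi=1/(1+E\Lambda r)$,
\begin{equation}
\frac{\dd^2\phi}{\dd r^2}\propto2\ln\frac{E}{1-\xi}-2\xi-\xi^2\ge2-\xi^2>0.
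\end{equation}
The form~\eqref{eq:levy} follows from
\begin{equation}
\ln\Big(1+\frac1{E\Lambda r}\Big)=\int_0^\infty\frac{\dd s}{\pi}\,
\frac{\arctan[1/(E\Lambda\sqrt s)]}{r^2+s},
\end{equation}
since $r^2/(r^2+s)$ has $w=sK_0(\sqrt s\,k)/(2\pi)>0$.

We do not claim that small-$x$ evolution preserves convexity. The general
bounds do not need it. If $\phi$ is convex only for $r<r_0$, the stronger
bounds apply to the region $r,r'<r_0$. The rest of the integral lies in the
exponential tails of the Bessel functions when $mr_0\gg1$.

\subsection{Size of the correction and nuclear modification factor}

For $\phi=Q_s^2r^2/4$, the $\oS$ bounds have a closed form. We use
\begin{equation}
\int_{\rt}\frac{e^{i\bm l\cdot\rt}}{2\pi}\,\hat{\rt}K_1(mr)
=\frac{i\bm l}{m(l^2+m^2)}.
\end{equation}
At large $\nc$, $I_8$ is the average of $l^2/[m^2(l^2+m^2)^2]$ over a
Gaussian with $\langle l^2\rangle=Q_s^2/2$. Relative to its single scattering
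term, $\hat\sigma_\lambda$ therefore equals
\begin{equation}
\rho_\lambda=X^2\big[(1+X)e^XE_1(X)-1\big],\quad X=\frac{2m^2}{\lambda Q_s^2},
\label{eq:rho}
\end{equation}
where $E_1$ is the exponential integral. Table~\ref{tab} shows the resulting
intervals. Even at $Q_s^2=2\,\mathrm{GeV}^2$, the two-dipole yield must be
reduced by more than $22\%$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccc}
$Q_s^2$ [GeV$^2$]&$\rho_1$&$\rho_{45/64}$&$\hat\sigma/\hat\sigma_\infty$\\
\hline
0.25&0.82&0.87&$0.625$--$0.66$\\
1&0.54&0.62&$0.625$--$0.73$\\
2&0.36&0.45&$0.625$--$0.78$
\end{tabular}
\end{ruledtabular}
\caption{Interval containing the ratio of the $\nc=3$ and large-$\nc$
integrated $\oS$ yields, from Eqs.~\eqref{eq:main} and~\eqref{eq:rho} with
$m=1.5$ GeV. The upper limits are rounded up.}
\label{tab}
\end{table}

The factor $5/8$ cancels in the nuclear modification factor $R_{pA}$. For
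convex $\phi$, let $\eta=\hat\sigma_{45/64}/\hat\sigma_1$, evaluated for the
proton ($\eta_p$) or the nucleus ($\eta_A$) after integration over impact
parameter. In each of the two channels, Eq.~\eqref{eq:main} gives
\begin{equation}
\frac1{\eta_p}\le\frac{R_{pA}}{R_{pA}^{\infty}}\le\eta_A .
\label{eq:R}
\end{equation}
For a dilute proton $\eta_p\to1$, so finite $\nc$ can only weaken the
suppression of the integrated yield. For uniform targets with $Q_s^2=0.25$
and $1\,\mathrm{GeV}^2$, the $\oS$ ratio in Eq.~\eqref{eq:R} lies between
$0.94$ and $1.16$.

\subsection{Beyond the Gaussian approximation}

We now allow any probability distribution of SU(3) Wilson lines, for example
a solution of the JIMWLK equation. No homogeneity or isotropy is assumed. Let
$\nu=1-\mathrm{Re}\,\hat D_{\xt\yt}$, and let
$\sigma_{\rm dip}(r)=2\int_{\bt}\langle\nu\rangle$, averaged over the
direction of $\rt$. This is the dipole cross section that enters inclusive
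DIS. The integrated $\oS$ yield satisfies
\begin{equation}
\boxed{\ \frac{\dd\hat\sigma}{\dd y}\le\frac{5\pi\as m}{512}\,x_pf_g
\bigg[\int_0^\infty\!\dd r\,rK_1(mr)\sqrt{\sigma_{\rm dip}}\bigg]^2\,}
\label{eq:universal}
\end{equation}

To prove this, set
$\mathcal U_-=(\mathcal U_{\xt\yt}-\mathcal U_{\yt\xt})/2$ and
$\|M\|^2=\Tr MM^\dagger$. Since the weight is odd in $\rt$,
\begin{equation}
I_8=\frac18\int_{\bt}\sum_{i=1}^2\bigg\langle\Big\|\int_{\rt}
\frac{\hat r^iK_1(mr)}{2\pi}\,\mathcal U_-\Big\|^2\bigg\rangle.
\label{eq:I8norm}
\end{equation}
Write $Z=V_{\xt}V_{\yt}^\dagger$ and $\hat D=\frac13\Tr Z$. Evaluating
Eq.~\eqref{eq:fierz} at $(\xt',\yt')=(\xt,\yt)$ and $(\yt,\xt)$ gives
\begin{equation}
2\|\mathcal U_-\|^2=7+|\hat D|^2
-\mathrm{Re}\big(10\hat D^2-\tfrac23\Tr Z^2\big).
\end{equation}
For SU(3), the Cayley-Hamilton theorem gives $\Tr Z^2=9\hat D^2-6\hat D^*$.
Hence, in every field configuration,
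\begin{equation}
\|\mathcal U_-\|^2=5\nu-\tfrac32\nu^2+\tfrac52(\mathrm{Im}\,\hat D)^2.
\label{eq:su3}
\end{equation}

Write the eigenvalues of $Z$ as $e^{i\theta_k}$ with $\sum_k\theta_k=0$, and
put $s_k=\sin(\theta_k/2)$. Then $\nu=\frac23\sum_ks_k^2$ and
$\mathrm{Im}\,\hat D=-\frac43s_1s_2s_3$. The inequality of arithmetic and
geometric means gives $(\mathrm{Im}\,\hat D)^2\le\frac29\nu^3$. Since
$\nu\le2$, the last two terms in Eq.~\eqref{eq:su3} have a nonpositive sum,
and
\begin{equation}
\|\mathcal U_-\|^2\le5\nu.
\label{eq:5nu}
\end{equation}

Let $\varphi$ be the angle of $\rt$. The functions $\sqrt2\,\hat r^i$ are
orthonormal with respect to $\dd\varphi/2\pi$, so Bessel's inequality gives
\begin{equation}
\sum_i\Big\|\int\frac{\dd\varphi}{2\pi}\,\hat r^i\,\mathcal U_-\Big\|^2
\le\frac12\int\frac{\dd\varphi}{2\pi}\,\|\mathcal U_-\|^2 .
\end{equation}
By Eq.~\eqref{eq:5nu}, the right side is at most $\frac54\sigma_{\rm dip}(r)$
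after averaging and integrating over $\bt$. Minkowski's inequality for the
radial integral in Eq.~\eqref{eq:I8norm} now yields
\begin{equation}
I_8\le\frac5{32}\bigg[\int_0^\infty\dd r\,rK_1(mr)
\sqrt{\sigma_{\rm dip}(r)}\bigg]^2,
\end{equation}
which with Eq.~\eqref{eq:norm} is Eq.~\eqref{eq:universal}.

The constant cannot be lowered. For $\sigma_{\rm dip}\propto r^2$, the right
side of Eq.~\eqref{eq:universal} equals Eq.~\eqref{eq:collinear}, which a
dilute Gaussian target attains.

The two-dipole formula violates the bound. For a dilute target with
$\sigma_{\rm dip}\propto r^{2\gamma}$, it gives
$I_8=\gamma\,\Gamma(1+\gamma)^2\sigma_{\rm dip}(1/m)/m^4$. Its ratio to the
bound is
\begin{equation}
\frac{32}{5}\,\frac{\gamma\,\Gamma(1+\gamma)^2}
{4^\gamma\,\Gamma\big(\frac{3+\gamma}2\big)^2\,
\Gamma\big(\frac{1+\gamma}2\big)^2},
\end{equation}
which is $8/5$ for $\gamma=1$ and about $1.33$ for $\gamma=3/4$. For these
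dipoles, no non-Gaussian correlations can restore the large-$\nc$ value.

\section{Summary and discussion}
\label{sec:summary}

We have determined the $\nc$ dependence of all four channels of forward
$\jpsi$ production in the Gaussian approximation. Three of them carry the
factor $5/8$ to all orders in multiple scattering. At any saturation scale,
the integrated $\oS$ and $\sS$ yields are confined by Eq.~\eqref{eq:main},
whose two sides can be evaluated with existing large-$\nc$ calculations.
These channels make up about $85\%$ of the yield in Ref.~\cite{GLM}. The
upper bound~\eqref{eq:universal} on the dominant channel holds for every
SU(3) target and needs only the DIS dipole cross section.

The correction has the sign needed to reduce the excess over the data found
at low $p_\perp$ in Ref.~\cite{GLM}. It amounts to less than a factor of two
in the cases evaluated here, so it cannot by itself remove an excess of a
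factor $5$--$10$. The singlet and the leading octet are reduced together,
which is consistent with a singlet fraction that remains small. A $C$-even
octet LDME fitted with the two-dipole formula on a dilute target would come
out at $5/8$ of its correct value.

All results are at leading order in $\as$ and in the velocity expansion of
each channel. The bounds refer to yields integrated at fixed $x_p$ and $x_A$,
so they neglect the dependence of these fractions on the transverse mass.
They do not cover individual $p_\perp$ bins or the $\oP$ and $\oT$ channels.
For those, Eqs.~\eqref{eq:master} and~\eqref{eq:closed} give the $\nc=3$
result as an integral of the type already evaluated for the singlet. Its
evaluation with evolved dipoles, and a new comparison with data, are left for
future work.

\end{document}
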